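\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[On the F. and M. Riesz theorem]{On the compacts for which the F. and M. Riesz theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Levin's problem on the F. and M. Riesz theorem for open sets with finitely connected components: the theorem holds if and only if a single density condition on analytic capacity is satisfied. For arbitrary compacts we reduce the problem to one domain and show that no criterion of this kind exists. We also prove Levin's conjecture on rational approximation on the closure of rotation domains.
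\end{abstract}

\maketitle

\section{Introduction}

For a finite complex measure $\nu$ with compact support in $\C$, put
$$\hat\nu(z)=\int\frac{d\nu(w)}{w-z}.$$
The integral converges almost everywhere with respect to the area $dA$, and $\bar\partial\hat\nu=-\pi\nu$. For a compact $X$, let $R(X)$ be the closure in $C(X)$ of the rational functions with poles off $X$, and let $A(X)$ consist of the functions in $C(X)$ holomorphic in $\Int X$. A measure on $X$ annihilates $R(X)$ exactly when its transform vanishes off $X$. By the F. and M. Riesz theorem, a measure on the unit circle that annihilates $R(\overline\D)$ is absolutely continuous.

The following notation is fixed throughout. $V$ is a non-empty bounded open set with components $\Omega_i$, $E$ is a nowhere dense compact with $\partial V\subset E\subset\C\setminus V$, and $K=E\cup V$. We denote by $\omega_i$ a harmonic measure of $\Omega_i$, and set $\omega=\sum2^{-i}\omega_i$ and
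$$\M=\{\nu:\ \nu\text{ is a measure on }E,\ \hat\nu=0\text{ off }K\}.$$
We call $(E,V)$ a \emph{Riesz pair} if $\nu\ll\omega$ for all $\nu\in\M$. We call $K$ a \emph{Riesz compact} if $(\partial K,\Int K)$ is a Riesz pair. Analytic capacity is denoted by $\gamma$; for a non-compact set it is the supremum over compact subsets.

Levin \cite{L1} posed the problem of describing the Riesz pairs. He considered finitely connected $\Omega_i$ without isolated boundary points, with conformal maps $\psi_i:\Delta_i\to\Omega_i$ from bounded circular domains. He proved that $(E,V)$ is a Riesz pair under three conditions:
\begin{itemize}
\item[(I)] the $\omega_i$ are mutually singular, and each $\psi_i$ is one-to-one on a subset of $\partial\Delta_i$ of full length;
\item[(II)] functions continuous on $\overline V$ and holomorphic in $V$ belong to $A(\overline V)$;
\item[(III)] $R(\overline V)=A(\overline V)$ and $R(E)=C(E)$.
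\end{itemize}
He also showed by examples that none of the three can simply be omitted.

Theorem \ref{main} solves the problem for this class of sets: \emph{$(E,V)$ is a Riesz pair if and only if}
\begin{equation}\label{dens}
\limsup_{r\to0}\frac{\gamma(B(x,r)\setminus K)}{r}>0\qquad\text{for every }x\in E.
\end{equation}
Moreover, \eqref{dens} is equivalent to (I)--(III), so Levin's conditions are necessary for every pair. When \eqref{dens} fails, no single measure dominates $\M$.

For arbitrary connectivity, Theorem \ref{general} shows that $K$ is a Riesz compact if and only if it satisfies a capacity inequality and each $\Omega_i$ has a property that does not involve $K$. We do not describe this last property in metric terms, and Theorem \ref{examples} gives the reason: the class of Riesz compacts is neither invariant under $C^1$-diffeomorphisms nor Borel. Finally, Theorem \ref{rot} proves the conjecture of \cite{L1} that $R(\overline V)=A(\overline V)$ for every union $V$ of bounded rotation domains of a rational function.

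We turn to earlier work. For compacts with connected complement, E. Bishop \cite{B1,B2} represented the measures in $\M$ as boundary measures of analytic differentials, and asked about more general compacts. Theorem \ref{main}(f) answers this in the finitely connected case. Khavinson \cite{Kh} approximates annihilating measures from outside $K$ instead. Davie \cite{D1} and Gamelin and Garnett \cite{GG1,GG2} related condition (I), bounded approximation and capacity. Their density criteria involve a lower limit, and the inequality (G) below is theirs. Small spaces of annihilating or representing measures were studied by Glicksberg \cite{Gl} and Davie \cite{D2}. Gamelin \cite{G2} derived absolute continuity from weak compactness of the set of representing measures when $\Int K$ is connected.

Our proofs rest on Tolsa's theorems \cite{T1,T3}, used in the manner of Conway and Yang \cite{CY,Y}. The main new step is Lemma \ref{key}, which extracts information on capacity from the mere separability of $\M$.

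\section{Statements}

\subsection{Main result}
Let $\Theta$ be the set of $x\in E$ at which \eqref{dens} fails, that is, at which $\gamma(B(x,r)\setminus K)=o(r)$.

\begin{theo}\label{main}
Let every $\Omega_i$ be finitely connected and without isolated boundary points. The following are equivalent.
\begin{itemize}
\item[(a)] $(E,V)$ is a Riesz pair.
\item[(b)] $\M$ is separable, i.e., $\M\subset L^1(m)$ for some finite positive measure $m$.
\item[(c)] $\Theta=\emptyset$.
\item[(d)] $\gamma(\Theta)=0$.
\item[(e)] For every $\nu\in\M$, the functions $\tilde\kappa_i=(\hat\nu\circ\psi_i)\psi_i'$ belong to the Hardy spaces $H^1(\Delta_i)$, and $\nu=\sum\nu_i$ with mutually singular $\nu_i\ll\omega_i$ such that $2\pi\|\nu_i\|=\int_{\partial\Delta_i}|\tilde\kappa_i|\,|dw|$.
\item[(f)] For every $\nu\in\M$ there are smoothly bounded compacts $L_n$ exhausting $V$ such that the measures $\frac1{2\pi i}\hat\nu\,dz|_{\partial L_n}$ have bounded norms and tend weak$^*$ to $\nu$.
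\item[(g)] Conditions {\rm(I)--(III)} hold.
\end{itemize}
\end{theo}

The implications from (g) to (a) and (e) are Levin's theorem \cite[Theorem 1]{L1}.

\subsection{Arbitrary connectivity}
We need a substitute for the $H^1$-norm. Let $\kappa$ be holomorphic in a bounded open set $U$. If $L\subset U$ is compact and $h$ is holomorphic in $U\setminus L$, put
$$\langle\kappa,h\rangle=\frac1{2\pi i}\int_{\partial L'}\kappa h\,dz,$$
where $L'\subset U$ is any smoothly bounded compact with $L\subset\Int L'$. Let $\|\kappa\|_U$ be the supremum of $|\langle\kappa,h\rangle|$ over all such $L$ and $h$ with $|h|\le1$. This norm is additive over the components of $U$, and it is a conformal invariant of the differential $\kappa\,dz$.

Suppose that $\Omega$ is a domain and $\|\kappa\|_\Omega<\infty$. Then $|\langle\kappa,h\rangle|\le\|\kappa\|_\Omega\max_{\partial\Omega}|h|$ for all $h$ holomorphic near $\partial\Omega$, and such $h$ are dense in $C(\partial\Omega)$. Hence, as in Havin's theorem (see \cite{Ga}), a unique measure $\nu^\kappa$ on $\partial\Omega$ represents this functional. It satisfies $\|\nu^\kappa\|\le\|\kappa\|_\Omega$, and its transform is $\kappa$ in $\Omega$ and $0$ off $\overline\Omega$. We call $\Omega$ a \emph{Riesz domain} if all these $\nu^\kappa$ are absolutely continuous with respect to its harmonic measure.

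Every Riesz pair has $V=\Int K$ (Lemma \ref{key}), so we may assume this equality. Write $tB$ for the disk concentric with $B$ and $t$ times as large, and consider the condition
\begin{equation}\tag{G}
\gamma(3B\setminus K)\ge c\,\gamma(B\setminus V)\quad\text{for some $c>0$ and all disks $B$.}
\end{equation}

\begin{theo}\label{general}
Let $V=\Int K$, with no restriction on connectivity.
\begin{itemize}
\item[(1)] If $\M$ is separable, or if $\gamma(\Theta)=0$, then {\rm(G)} holds.
\item[(2)] {\rm(G)} holds if and only if $\|\nu\|=\sum_i\|\hat\nu\|_{\Omega_i}$ for all $\nu\in\M$. In this case $\M$ consists precisely of the sums $\sum\nu^{\kappa_i}$ with $\sum\|\kappa_i\|_{\Omega_i}<\infty$, the summands are mutually singular, and $\|\nu^{\kappa_i}\|=\|\kappa_i\|_{\Omega_i}$.
\item[(3)] $K$ is a Riesz compact if and only if {\rm(G)} holds and every $\Omega_i$ is a Riesz domain.
\end{itemize}
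\end{theo}

\begin{coro}\label{count}
Let $V=\Int K$. Suppose that, for each $i$, all but countably many points of $\partial\Omega_i$ lie on isolated non-degenerate components of $\partial\Omega_i$. Then $K$ is a Riesz compact if and only if {\rm(G)} holds and every point of $\partial K$ is a peak point for $R(K)$.
\end{coro}

The last condition is metric, by Melnikov's criterion \cite[Ch.~VIII]{G1}: $x$ is a peak point if and only if
$$\sum_k2^k\gamma(\{2^{-k-1}\le|z-x|\le2^{-k}\}\setminus K)=\infty.$$

\subsection{Counter-examples}
Bi-Lipschitz maps change analytic capacity \cite{T2}, logarithmic capacity and Hausdorff measures by bounded factors only. So part (1) of the next theorem excludes, for general compacts, every criterion that is insensitive to such factors. It also shows that the countable exceptional set in Corollary \ref{count} cannot be replaced by a polar one.

\begin{theo}\label{examples}
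{\rm(1)} There are compacts $K_0,K_1$ with connected interiors, both satisfying {\rm(G)}, and a $C^1$-diffeomorphism of the plane taking $K_0$ to $K_1$, such that $K_1$ is a Riesz compact and $K_0$ is not.

{\rm(2)} The Riesz compacts do not form a Borel set in the Hausdorff metric. This is witnessed by compacts with connected interior that satisfy \eqref{dens}.
\end{theo}

\begin{proof}
All the examples have the form $K=\overline\D\setminus\bigcup D_j$, where the open disks $D_j$ have disjoint closures contained in $\D$. We begin with two observations.

First, every $\nu\in\M$ is absolutely continuous with respect to length on each boundary circle. Indeed, by Fatou's theorem a closed null subset $X$ of such a circle is a peak set for $R(K)$. So $\nu|_X$ annihilates the polynomials, which are dense in $C(X)$.

Second, the circles can serve as screens, as in Volberg's example \cite[Example 1]{L1}. Let $\mu$ be a probability measure on a compact polar set $F\subset\partial K$ that misses all the circles, and assume that
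\begin{equation}\label{screen}
\sum_j\int_{\partial D_j}|\hat\mu|\,|dz|<\infty.
\end{equation}
By Cauchy's formula,
$$\mu+\frac1{2\pi i}\hat\mu\,dz|_{\partial\D}-\frac1{2\pi i}\sum_j\hat\mu\,dz|_{\partial D_j}\in\M.$$
Since $\omega(F)=0$, $K$ is then not a Riesz compact.

(1) Put $d_0=1$ and, for $n\ge1$,
$$d_n=e^{-4^n},\qquad \rho_n=\frac{d_n}{10n},\qquad y_n=\frac{t\,d_n}{\log(n+2)},$$
where $t>0$ is small. The $2^{n-1}$ points $c=\sum_{1\le k<n}\pm d_k$ are the centres of level $n$. The set $F=\{\sum_{k\ge1}\pm d_k\}$ is polar, because $2^n/\log(1/d_n)\to0$. Remove from $\overline\D$ all the disks $B(c,\rho_n)$ to get $K_0$, and all the disks $B(c+iy_n,\rho_n)$ to get $K_1$.

In both cases the interior is connected and the boundary consists of $F$ and isolated circles. Thus $\Theta\subset F$, and (G) holds by Theorem \ref{general}(1). All boundary points are peak points, since $\sum\rho_n/d_n=\infty$.

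Let $\chi\in C_c^\infty(B(0,1/2))$ equal $1$ on $B(0,1/5)$, and put
$$\Phi(z)=z+\sum_n\sum_{c\text{ of level }n}iy_n\,\chi\big((z-c)/d_n\big).$$
The terms have disjoint supports, and their gradients are $O(t/\log(n+2))$. So $\Phi$ is a $C^1$-diffeomorphism for small $t$, and $\Phi(K_0)=K_1$.

Let $\mu$ be the distribution of $\sum\pm d_k$ with independent fair signs. For $c$ of level $n$, the part of $\mu$ in $B(c,2d_n)$ has mass $2^{1-n}$ and is symmetric about $c$, so its transform vanishes at $c$. The rest of $\mu$ is at distance at least $d_{n-1}$ from $c$. Therefore $|\hat\mu|\le C(2^{-n}\rho_nd_n^{-2}+d_{n-1}^{-1})$ on $\partial B(c,\rho_n)$. Level $n$ thus contributes at most $C(n^{-2}+2^nd_n/d_{n-1})$ to \eqref{screen}, and $K_0$ is not a Riesz compact.

For $K_1$, put
$$T_n(z)=\sum_{c\text{ of level }n}\frac{\rho_n}{z-c-iy_n}.$$
On $K_1$ we have $|T_n|\le1+2^nd_n/d_{n-1}\le C$. If $\im z\le y_n$, then $\im T_n(z)\ge0$. If $\im z>y_{n-1}$, then $|T_n(z)|\le2^n\rho_n/(y_{n-1}-y_n)$, and these bounds are summable. Hence, for a suitable constant $C_0$, all the functions $S_N=iC_0+T_1+\dots+T_N$ have positive imaginary part on $K_1$.

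The sequence $S_N$ converges at each point of $K_1\setminus F$. It tends to $\infty$ on $F$, where $\im T_n\ge t/(40n\log(n+2))$. The functions $S_N/(S_N+ik)\in R(K_1)$ are bounded by $1$, and they tend to $\one_F$ when $N\to\infty$ and then $k\to\infty$. So for $\nu\in\M$ the measure $\nu|_F$ annihilates the polynomials, and $\nu|_F=0$. On the isolated circles, length is equivalent to $\omega$. Thus $K_1$ is a Riesz compact.

(2) For each finite sequence $s$ of positive integers we construct a finite family $\mathcal D_s$ of disks $D=B(c_D,r_D)$. Each disk has a \emph{guard} $B_D=B(c_D,d_D)$ with $d_D\ge10r_D$. Start with $\mathcal D_\emptyset=\{B(0,1/20)\}$ and the guard $B(0,1/2)$.

Let $D\in\mathcal D_s$, where $s$ has length $k$, and let $n\ge1$. Take $N$ equally spaced points on the circle $|z-c_D|=(1+2^{-n})r_D$, and guards centred at them, with disjoint closures and radii at most $2^{-n-3}r_D$. The transform of the uniform measure on a circle vanishes inside it. So we can take $N$ so large and the guards so small that
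\begin{equation}\label{ring}
r_D|\hat\sigma|\le2^{-k}\quad\text{on }\overline D
\end{equation}
for every probability measure $\sigma$ giving mass $1/N$ to each of these guards. At the centre of each guard place a disk, called a child of $D$. The children so obtained from all $D\in\mathcal D_s$, with this $n$, form $\mathcal D_{sn}$.

The radius of a disk is chosen after its guard and may be arbitrarily small. We can therefore arrange that
\begin{equation}\label{small}
\sum_D\Big(\frac{r_D}{d_D}+\frac1{\log(1/r_D)}\Big)<\infty.
\end{equation}
We can also arrange that each annulus $A_D=3D\setminus\overline D$ carries a Green potential $v_D\not\equiv\infty$ with $v_D\ge1$ on $\overline{2D'}$ for all children $D'$ of $D$.

For a tree $T$ of finite sequences, let $K_T$ be $\overline\D$ with the disks of all $\mathcal D_s$, $s\in T$, removed. The map $T\mapsto K_T$ is Borel, being a pointwise limit of maps that depend on finitely many coordinates. The boundary of $K_T$ consists of the circles and of the sets
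$$F_b=\bigcap_k\bigcup_{D\in\mathcal D_{b|k}}\overline{2D},$$
where $b$ runs over the infinite branches of $T$. Each point of $F_b$ lies in $\overline{2D}$ for arbitrarily small removed disks $D$, so \eqref{dens} holds. The interior of $K_T$ is connected, since it is the complement in $\D$ of a compact whose components are disks and points. The trees without infinite branches form a non-Borel set \cite[\S27]{Ke}. It remains to show that these are exactly the trees for which $K_T$ is a Riesz compact.

Suppose that $T$ has an infinite branch $b$. By \eqref{small}, $F_b$ is polar. Let $\mu$ be the probability measure on $F_b$ that divides the mass of each guard equally among its children along $b$. If $D$ belongs to no $\mathcal D_{b|k}$, then $\mu(B_D)=0$ and $\int_{\partial D}|\hat\mu||dz|\le Cr_D/d_D$. If $D\in\mathcal D_{b|k}$, then by \eqref{ring} the same bound holds with the extra term $2\pi2^{-k}\mu(B_D)$. So \eqref{screen} holds.

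Suppose that $T$ has no infinite branch. Then $\partial K_T$ is a countable union of circles, and it suffices to show that length is absolutely continuous with respect to $\omega$ on each of them. This is clear for $\partial\D$. Let $X\subset\partial D$ be compact with $\omega(X)=0$, and let $u$ be the harmonic measure of $X$ in $A_D$. The open set $W=A_D\setminus\bigcup\overline{2D'}$, the union being over the children of $D$, lies in $\Int K_T$. So $X$ has harmonic measure zero in $W$. The function $u-v_D$ is subharmonic, is at most $1$, and has non-positive upper limits on $\partial W\setminus X$. Hence $u\le v_D$ in $W$, and so in $A_D$. A potential has no positive harmonic minorant, so $u=0$ and $X$ has zero length.
\end{proof}

\subsection{An application: rotation domains}
A rotation domain of a rational function $f$ of degree at least $2$ is a Siegel disk or a Herman ring. There are only finitely many of them \cite{Sh}.

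\begin{theo}\label{rot}
Let $V$ be a union of bounded rotation domains of $f$. Then $R(\overline V)=A(\overline V)$, and $(E,V)$ is a Riesz pair if and only if $R(E)=C(E)$.
\end{theo}

Thus the assumption on $\overline V$ in \cite[Corollary 2.1]{L1} can be deleted. After a M\"obius change of coordinate, so can the assumptions (AL) and (A$_{cr}$) in the results of \cite{L2} on the Ruelle--Thurston operator and transversality. The proof uses the classical averaging formula for the linearizing map, together with Theorem \ref{davie} and Lemma \ref{inj} below.

\begin{proof}
First let $E=\partial V$, so that $K=\overline V$. Passing to an iterate, we may assume that $f$ fixes each $\Omega_i$. Then $f(K)\subset K$, so $\Int K$ lies in the Fatou set and therefore equals $V$. Every point of $E$ is on the boundary of some $\Omega_i$, so $R(E)=C(E)$.

By Theorem \ref{davie} and Lemma \ref{inj}(i), the algebra $H$ of Section \ref{prep} may be regarded as an algebra of functions on $V$. Its norm is the spectral radius, and its unit ball is the closure of the unit ball of $R(K)$ under pointwise convergence on $V$. This ball is invariant under $h\mapsto h\circ f$.

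Let $\phi_i=\psi_i^{-1}$ conjugate $f$ to the irrational rotation $w\mapsto\lambda_iw$ of $\Delta_i$, where $\Delta_i$ is $\D$ or $\{r_i<|w|<1\}$. Let $a_{i,n}(h)$ be the Laurent coefficients of $h\circ\psi_i$. For $h\in H$ and $|\lambda|=1$, the means
$$\frac1N\sum_{k<N}\lambda^{-k}\,h\circ f^k$$
converge pointwise on $V$ to an element of $H$ of norm at most $\|h\|$. If $\lambda=\lambda_i^n$, the limit on $\Omega_i$ is $a_{i,n}(h)\phi_i^n$.

Choose an invariant closed subdisk or subannulus $S_i$ in each $\Omega_i$. Every component of $\C\setminus\bigcup S_i$ contains points of $\partial K$, and hence points outside $K$. By Runge's theorem, every function holomorphic near $\bigcup S_i$ is a uniform limit there of functions from $R(K)$. In particular, the linear map $h\mapsto(a_{i,0}(h))_i$ on $R(K)$ is onto. Taking $\lambda=1$, we find that $e_i=\one_{\Omega_i}\in H$. Likewise $a_{i,n}$ does not vanish identically on $R(K)$ for $n\ge0$, nor for $n<0$ in the case of a ring. Averaging $he_i$ gives $\phi_i^ne_i\in H$ for all these $n$.

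Now average $ze_i$. For $n>0$ we get
$$|a_{i,n}(z)|\,\|\phi_ie_i\|^n\le\max_K|z|.$$
If $\|\phi_ie_i\|>1$, then $\psi_i$ continues holomorphically across the unit circle and still satisfies $f(\psi_i(w))=\psi_i(\lambda_iw)$. The image of a thin annulus around the unit circle is then a bounded invariant open set that meets $\partial\Omega_i$. This is impossible, since $\partial\Omega_i$ lies in the Julia set. So $\|\phi_ie_i\|\le1$. For a ring, the same argument gives $\|\phi_i^{-1}e_i\|\le1/r_i$.

The spectrum of $\phi_ie_i$ in $e_iH$ therefore lies in $\overline\Delta_i$. Hence $\|P(\phi_i)e_i\|\le\max_{\overline\Delta_i}|P|$ for every polynomial $P$, and for every Laurent polynomial in the case of a ring. Applying this to Fej\'er means, we see that $H$ contains all of $H^\infty(V)$. By Lemma \ref{inj}(ii), (G) holds. So (I)--(III) hold for $(\partial V,V)$, by Section \ref{proofmain}. For a general $E$ they reduce to $R(E)=C(E)$, and Theorem \ref{main} applies.
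\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

\subsection{Preparatory statements}\label{prep}
Below, ``a.e.'' refers to area, and $C$ denotes absolute constants. Let $Q\supset\Int K$ be the Borel set of points of $K$ that are not peak points for $R(K)$. Let $H$ be the weak$^*$ closure of $R(K)$ in $L^\infty(Q,dA)$. We say that $R(K)$ is \emph{boundedly dense} if every $h\in H^\infty(V)$ is a pointwise limit on $V$ of a bounded sequence from $R(K)$.

We use the following classical facts; see \cite{Br} and \cite[Chs.~II, VIII]{G1}.
\begin{itemize}
\item[(F1)] If $\mu\perp R(K)$, then $\mu$ has no atoms off $Q$, $\hat\mu=0$ a.e.\ off $Q$, and $\widehat{f\mu}=f\hat\mu$ a.e.\ for $f\in R(K)$. Each $x\in Q$ has a representing measure with no atom at $x$, and is an area density point of $\{\hat\mu\ne0\}$ for some $\mu\perp R(K)$.
\item[(F2)] $E\cap Q\subset\Theta$ (Curtis). If each point of a nowhere dense compact $X$ is on the boundary of a component of $\C\setminus X$, then $R(X)=C(X)$.
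\item[(F3)] For Borel sets, $\area(F)\le C\gamma(F)^2$. A continuum of diameter $d$ has $\gamma\ge d/4$. A set covered by disks of radii $r_j$ has $\gamma\le\sum r_j$.
\item[(F4)] Let $f$ be a bounded Borel function on $\C$, holomorphic in an open set $W$. If $B$ is a disk of radius $r$ and $\varphi\in C_c^\infty(B)$, then
$$\Big|\int f\,\bar\partial\varphi\,dA\Big|\le Cr\|\nabla\varphi\|_\infty\|f\|_\infty\,\gamma(B\setminus W).$$
\end{itemize}

Call a positive compactly supported measure $\tau$ \emph{tame} if $\tau(B(x,r))=O(r)$ uniformly in $x$, the truncated Cauchy operators are uniformly bounded on $L^2(\tau)$, and $\hat\tau\in L^\infty(dA)$. The first two properties are inherited by positive measures with bounded density with respect to $\tau$. For compactly supported $u\in L^1(dA)$ put
$$Nu(x)=\sup_{\epsilon>0}\Big(\Big|\int_{|w-x|>\epsilon}\frac{u(w)}{w-x}\,dA\Big|+\frac1\epsilon\int_{B(x,\epsilon)}|u|\,dA\Big).$$
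This function is lower semicontinuous.

\begin{theo}[Tolsa \cite{T1}, \cite{T3}; part (iv) goes back to Davie and {\O}ksendal \cite{DO}]\label{tolsa}
\
\begin{itemize}
\item[(i)] $\gamma(\bigcup_n F_n)\le C\sum_n\gamma(F_n)$ for Borel sets $F_n$.
\item[(ii)] Every compact $F$ carries a tame $\tau$ with $|\hat\tau|\le1$ a.e.\ and $\tau(F)\ge\gamma(F)/C$.
\item[(iii)] $\gamma(\{Nu>t\})\le C\|u\|_1/t$.
\item[(iv)] For every tame $\tau$ there is a constant $C_\tau$ with the following property. For each Borel set $S$ there is a function $p$ with $0\le p\le\one_S$, $\int p\,d\tau\ge\tau(S)/2$ and $|\widehat{p\tau}|\le C_\tau$ a.e.
\end{itemize}
\end{theo}

These statements are also collected in \cite[Ch.~2]{CY}. In (iii), the second term of $N$ is handled by the Vitali covering lemma and (F3).

\begin{theo}[Davie \cite{D3}]\label{davie}
Every $u\in H$ is the limit a.e.\ on $Q$ of a sequence $f_n\in R(K)$ with $\|f_n\|_K\le\|u\|$.
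\end{theo}

\begin{theo}[Vitushkin \cite{V}; Gamelin and Garnett \cite{GG1}, \cite{GG2}]\label{gg}
If $V=\Int K$ and {\rm(G)} holds, then $R(K)=A(K)$ and $R(K)$ is boundedly dense.
\end{theo}

Write $A_\epsilon u(x)$ for the mean of $u$ over $B(x,\epsilon)$. The next two lemmas are variants of lemmas in \cite{CY} and \cite[Section 2]{Y}. In both of them, $g\in L^1(K,dA)$ annihilates $R(K)$, and $g^*=\lim_{\epsilon\to0}A_\epsilon\hat g$ wherever the limit exists.

\begin{lem}\label{quasi}
For every $\delta>0$ there is an open set $G$ with $\gamma(G)<\delta$ such that $A_\epsilon\hat g$ converges uniformly off $G$, and every $x\in E\setminus G$ with $g^*(x)\ne0$ lies in $\Theta$.
\end{lem}

\begin{proof}
Write $g=b_n+u_n$, where $b_n$ is bounded and supported on $K$, and $\|u_n\|_1\le4^{-n}$. By Theorem \ref{tolsa}, the set $G=\bigcup_{n\ge n_0}\{Nu_n>2^{-n}\}$ has capacity less than $\delta$ for large $n_0$.

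The mean of $z\mapsto1/(w-z)$ over $B(x,\epsilon)$ equals $1/(w-x)$ if $|w-x|\ge\epsilon$, and has modulus at most $1/\epsilon$ otherwise. So $|A_\epsilon\hat u_n|\le Nu_n$. Since $\hat b_n$ is uniformly continuous, $A_\epsilon\hat g$ converges uniformly off $G$, and $|g^*-\hat b_n|\le2^{-n}$ there.

Let $x\in E\setminus G$ and $a=|g^*(x)|>0$. Put $v=u_n\one_{B(x,2r)}$, so that $\|v\|_1\le2^{1-n}r$. Summing over dyadic annuli gives $|\hat u_n-\hat v|\le CNu_n(x)$ on $B(x,r)$. Hence, for $z\in B(x,r)\setminus K$,
$$0=\hat g(z)=\hat b_n(z)+\hat v(z)+O(2^{-n}).$$
If $n$ is large and then $r$ is small, this forces $Nv\ge|\hat v|>a/2$ on $B(x,r)\setminus K$. Thus $\gamma(B(x,r)\setminus K)\le C2^{-n}r/a$. As $n$ is arbitrary, $x\in\Theta$.
\end{proof}

\begin{lem}\label{prod}
Suppose that $A_\epsilon\hat g$ converges uniformly on a compact $Y\subset K$, and that $\tau$ is a measure on $Y$ with bounded $\hat\tau$. Then $g^*\tau+\hat\tau g\,dA$ annihilates $R(K)$.
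\end{lem}

\begin{proof}
Let $f$ be rational with poles off $K$. By Fubini's theorem and (F1),
$$\int(A_\epsilon\hat\tau)fg\,dA=-\int A_\epsilon(f\hat g)\,d\tau.$$
The left side tends to $\int\hat\tau fg\,dA$ by dominated convergence. For $x\in Y$ and small $\epsilon$,
$$|A_\epsilon(f\hat g)(x)-f(x)A_\epsilon\hat g(x)|\le C_f\int|g(w)|\min\Big(1,\frac{\epsilon}{|w-x|}\Big)dA(w),$$
which tends to $0$ uniformly in $x$. So the right side tends to $-\int fg^*d\tau$.
\end{proof}

Consider the following two properties.
\begin{itemize}
\item[(Z1)] $\area(E\cap Q)=0$.
\item[(Z2)] If $g\in L^1(K,dA)$ annihilates $R(K)$, and $A_\epsilon\hat g$ converges uniformly on a compact $Y\subset E$ to a function without zeros, then $\gamma(Y)=0$.
\end{itemize}

\begin{lem}\label{key}
If $\M$ is separable, then $E\cap Q$ is countable and {\rm(Z2)} holds. If $(E,V)$ is a Riesz pair, then $E\cap Q=\emptyset$, and in particular $V=\Int K$.
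\end{lem}

\begin{proof}
Let $\mu\perp R(K)$. Sweeping $\mu|_V$ onto $\partial V$ by harmonic measure turns $\mu$ into an element of $\M$, and the swept part is absolutely continuous with respect to $\omega$. So if $\M\subset L^1(m)$, then
\begin{equation}\label{dom}
\mu|_E\ll m+\omega\qquad\text{for every }\mu\perp R(K).
\end{equation}
By (F1), each $x\in E\cap Q$ is an atom of some such $\mu$. Since $\omega$ has no atoms, $x$ is an atom of $m$. This proves the assertions about $E\cap Q$.

Suppose that (Z2) fails for some $g$ and $Y$. The probability measures on $Y$, with the weak$^*$ topology, form a compact metrizable space. In its product with $L^1(K,dA)$, let $P$ be the closure of the set of pairs $(\tau,\hat\tau g)$ with $\tau$ tame. Then $P$ is completely metrizable, and it is non-empty by Theorem \ref{tolsa}(ii).

The function $g^*$ is continuous on $Y$. So Lemma \ref{prod} shows that $g^*\tau+u\,dA\perp R(K)$ for all $(\tau,u)\in P$. As $g^*$ has no zeros on $Y$, \eqref{dom} gives $\tau\ll m+\omega+dA|_K$. Thus the first coordinates of the points of $P$ form a norm separable set, and countably many closed norm balls of radius $1/20$ cover it. These balls are weak$^*$ closed. By Baire's theorem, there is a tame $\tau$ such that
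\begin{equation}\label{baire}
\|\tau'-\tau\|\le1/10\quad\text{for all $(\tau',u')\in P$ close enough to }(\tau,\hat\tau g).
\end{equation}

We now perturb $\tau$. It has no atoms, so there are $\tau$-independent sets $S_k$ of measure $1/2$. Then $\one_{S_k}\to1/2$ weak$^*$ in $L^\infty(\tau)$. By Theorem \ref{tolsa}(iv), choose $p_k$ with
$$0\le p_k\le\one_{S_k},\qquad\int p_k\,d\tau\ge1/4,\qquad|\widehat{p_k\tau}|\le C_\tau.$$
Passing to a subsequence, let $p_k\to p$ weak$^*$. The map $w\mapsto1/(w-\cdot)$ is continuous into $L^1_{loc}(dA)$, so $\widehat{p_k\tau}\to\widehat{p\tau}$ in $L^1_{loc}(dA)$. In particular, $|\widehat{p\tau}|\le C_\tau$.

Let $\tau_k$ be the positive measure $(1+p_k-p)\tau$ divided by its mass, which tends to $1$. The measures $\tau_k$ are tame and tend weak$^*$ to $\tau$. Their transforms are uniformly bounded and converge in $L^1_{loc}(dA)$ to $\hat\tau$. Hence $(\tau_k,\hat\tau_kg)\to(\tau,\hat\tau g)$ in $P$. On the other hand,
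$$\liminf_k\|\tau_k-\tau\|\ge\lim_k\int_{Y\setminus S_k}p\,d\tau=\frac12\int p\,d\tau\ge\frac18.$$
This contradicts \eqref{baire}.
\end{proof}

The next two lemmas lead from approximation back to capacity. Statements of this type are due to Gamelin and Garnett \cite{GG2}; we prove the versions that we need.

\begin{lem}\label{cap}
Let $V=\Int K$, assume {\rm(Z1)}, and let $c_1>0$. Suppose that every compact $F\subset E$ carries a positive measure $\tau$ with $|\hat\tau|\le1$ a.e., $\tau(F)\ge c_1\gamma(F)$ and $\hat\tau|_V\in H$. Then {\rm(G)} holds.
\end{lem}

\begin{proof}
Let $B$ be a disk of radius $r$, let $F\subset B\cap E$ be compact, and take $\tau$ as in the statement. By Theorem \ref{davie}, there are rational $f_n$ that tend to $\hat\tau$ on $V$ and satisfy $|f_n|\le2$ on neighbourhoods $W_n$ shrinking to $K$. Redefine $f_n$ to be $\hat\tau$ off $W_n$. Then $f_n\to\hat\tau$ boundedly off $E$.

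Take $\varphi\in C_c^\infty(2B)$ with $\varphi=1$ on $B$ and $|\nabla\varphi|\le C/r$. Put $a=\area(E\cap2B)$. Applying (F4) to $f_n$ and letting $n\to\infty$, we get
$$\pi\tau(F)=\Big|\int\hat\tau\,\bar\partial\varphi\,dA\Big|\le C\gamma(2B\setminus K)+Ca/r.$$

To estimate $a$, let $u$ be the transform of $dA|_{E\cap2B}$. It is continuous, and $|u|\le C\sqrt a$. For $\mu\perp R(K)$, (F1) and (Z1) give $\int u\,d\mu=-\int_{E\cap2B}\hat\mu\,dA=0$, so $u\in R(K)$. Repeat the previous argument with $u$ in place of $\hat\tau$, and with $\varphi\in C_c^\infty(3B)$ equal to $1$ on $2B$. This time the convergence is uniform on $K$, so $E$ contributes no error, and $\pi a\le C\sqrt a\,\gamma(3B\setminus K)$. Hence $a/r\le C\sqrt a\le C\gamma(3B\setminus K)$.

It follows that $c_1\gamma(B\cap E)\le C\gamma(3B\setminus K)$. Since $B\setminus V=(B\cap E)\cup(B\setminus K)$, Theorem \ref{tolsa}(i) gives (G).
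\end{proof}

\begin{lem}\label{inj}
Let $V=\Int K$ and $R(E)=C(E)$.
\begin{itemize}
\item[(i)] The restriction map $H\to H^\infty(V)$ is one-to-one.
\item[(ii)] If it is onto, in particular if $R(K)$ is boundedly dense, then {\rm(G)} holds.
\end{itemize}
\end{lem}

\begin{proof}
Let $\chi$ be $0$ or $\one_E$, and let $h$ be the transform of $\chi\,dA$. It is continuous on $\C$ and holomorphic in $V$. Suppose that $u\in H$ equals $h$ on $V$, and let $\mu\perp R(K)$.

Take $f_n\to u$ as in Theorem \ref{davie}, and let $\tilde u$ be a weak$^*$ limit point of $(f_n)$ in $L^\infty(|\mu|+dA|_K)$. Then $\tilde u=h$ on $V$ and $\tilde u=u$ a.e.\ on $Q$. By (F1), the transform of $\tilde u\mu$ is $\tilde u\hat\mu$ a.e. By partial fractions, the transform of $h\mu+\chi\hat\mu\,dA$ is $h\hat\mu$ a.e. So the measure
$$\sigma=(\tilde u-h)\mu-\chi\hat\mu\,dA$$
is carried by $E$, and $\hat\sigma=(\tilde u-h)\hat\mu$ vanishes off $E$. Since $R(E)=C(E)$, we get $\sigma=0$, and therefore $(\tilde u-h)\hat\mu=0$ a.e.

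If $\chi=0$, this says that $u\hat\mu=0$ a.e.\ on $Q$ for every $\mu$. By (F1) and Lebesgue's density theorem, $u=0$. This proves (i).

If the restriction map is onto, we may take $\chi=\one_E$. On the set $\{\hat\mu\ne0\}$ we have $\tilde u=h$ a.e., so the area density of $\sigma$ there is $-\chi\hat\mu$. Thus $\hat\mu=0$ a.e.\ on $E$ for every $\mu$, and (F1) gives (Z1). Now $H=H^\infty(V)$, and Lemma \ref{cap} applies with the measures of Theorem \ref{tolsa}(ii).
\end{proof}

\begin{lem}\label{finite}
Let $\psi:\Delta\to\Omega$ be a conformal map of a bounded circular domain onto a bounded domain, and let $\tilde\kappa=(\kappa\circ\psi)\psi'$. Then $\|\kappa\|_\Omega<\infty$ if and only if $\tilde\kappa\in H^1(\Delta)$. In this case the measure $\eta=\frac1{2\pi i}\tilde\kappa\,dw|_{\partial\Delta}$ satisfies $\|\eta\|=\|\kappa\|_\Omega$ and $\psi_*\eta=\nu^\kappa$. In particular, $\Omega$ is a Riesz domain.
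\end{lem}

\begin{proof}
We have $\|\kappa\|_\Omega=\|\tilde\kappa\|_\Delta$. If this is finite, then $\nu^{\tilde\kappa}$ annihilates $R(\overline\Delta)$. By the F. and M. Riesz theorem for circular domains (see \cite{F} or \cite[Lemma 3.2]{L1}), $\tilde\kappa\in H^1(\Delta)$ and $\nu^{\tilde\kappa}=\eta$. So $\|\eta\|\le\|\tilde\kappa\|_\Delta$.

Conversely, let $\tilde\kappa\in H^1(\Delta)$. Then $\langle\tilde\kappa,h\rangle=\int h\,d\eta$ for every $h$ bounded and holomorphic off a compact subset of $\Delta$. This gives $\|\tilde\kappa\|_\Delta\le\|\eta\|$. Applied to $h\circ\psi$, with $h$ holomorphic near $\partial\Omega$, it gives $\psi_*\eta=\nu^\kappa$. Finally, $\psi$ takes the harmonic measure of $\Delta$ to that of $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

\emph{Part} (1). If $\M$ is separable, then (Z1) and (Z2) hold by Lemma \ref{key}. If $\gamma(\Theta)=0$, then (Z1) follows from (F2) and (F3). In this case (Z2) follows from Lemma \ref{quasi}: we have $Y\subset G\cup\Theta$, and so $\gamma(Y)\le C\delta$ for every $\delta$.

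By (Z1), $H$ is a weak$^*$ closed subspace of $L^\infty(V)$. We verify the hypothesis of Lemma \ref{cap} with a small absolute constant $c_1$. Let $F\subset E$ be compact with $\gamma(F)>0$, and put
$$\mathcal C=\{\hat\tau|_V:\ \tau\ge0\text{ is carried by }F,\ |\hat\tau|\le1\text{ a.e.},\ \tau(F)\ge c_1\gamma(F)\}.$$
This set is convex and weak$^*$ compact. Suppose that it misses $H$. By the Hahn--Banach theorem, there is $g\in L^1(V)$ that annihilates $R(K)$ and satisfies $\int\hat\tau g\,dA\ne0$ for all $\hat\tau|_V\in\mathcal C$.

Take $G$ from Lemma \ref{quasi}, and let $F_1=\{x\in F\setminus G:g^*(x)=0\}$. By (Z2), each of the compacts $\{x\in F\setminus G:|g^*(x)|\ge1/n\}$ has zero capacity. So $\gamma(F)\le C(\gamma(F_1)+\delta)$, and $\gamma(F_1)\ge\gamma(F)/2C$ for small $\delta$. If $c_1$ is small enough, Theorem \ref{tolsa}(ii) gives a measure $\tau$ on $F_1$ with $\hat\tau|_V\in\mathcal C$. By Lemma \ref{prod},
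$$\int\hat\tau g\,dA=-\int g^*d\tau=0,$$
a contradiction. So $\mathcal C$ meets $H$, and Lemma \ref{cap} gives (G).

\smallskip
\emph{Part} (2). Assume (G). By (F3), no area density point of $E$ lies in $\Theta$, so (Z1) holds by (F2). If a measure on $E$ has transform zero off $E$, then by (F1) its transform is zero a.e., and the measure is zero. Thus $R(E)=C(E)$.

Let $L\subset V$ be a finite union of closed disks, and put $K'=K\setminus\Int L$, so that $\Int K'=V\setminus L$. For all disks $B$ we have $\gamma(B\cap L)\le C_L\gamma(3B\cap\Int L)$. So $K'$ also satisfies (G), and hence (Z1). By Theorems \ref{gg} and \ref{davie}, every $h\in H^\infty(V\setminus L)$ with $|h|\le1$ is a pointwise limit of functions $f_n$ in the unit ball of $R(K')$.

For $\nu\in\M$ and $f\in R(K')$ we have $\int f\,d\nu=\langle\hat\nu,f\rangle$. Indeed, it suffices to check this for $f(z)=1/(z-a)$. Both sides then equal $\hat\nu(a)$ if $a\in\Int L$, and both vanish if $a\notin K$. Therefore
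$$|\langle\hat\nu,h\rangle|=\lim_n\Big|\int f_n\,d\nu\Big|\le\|\nu\|.$$
Every compact subset of $V$ lies in some such $L$. So, with $\kappa_i=\hat\nu|_{\Omega_i}$, we get $\sum\|\kappa_i\|_{\Omega_i}\le\|\nu\|$.

The measures $\nu$ and $\sum\nu^{\kappa_i}$ have the same transform off $E$, so they coincide. Hence
$$\|\nu\|\le\sum\|\nu^{\kappa_i}\|\le\sum\|\kappa_i\|_{\Omega_i}\le\|\nu\|,$$
and equality holds throughout. Conversely, every sum $\sum\nu^{\kappa_i}$ with $\sum\|\kappa_i\|_{\Omega_i}<\infty$ lies in $\M$. The norm formula now gives $\|\nu^{\kappa_i}\pm\nu^{\kappa_j}\|=\|\nu^{\kappa_i}\|+\|\nu^{\kappa_j}\|$ for $i\ne j$, which means that the two measures are mutually singular.

Now assume that $\|\nu\|=\|\hat\nu\|_V$ for all $\nu\in\M$. Clearly $R(E)=C(E)$, so by Lemma \ref{inj}(ii) it suffices to prove bounded density. Let $\mu$ be a measure with finite support in $V$, and let $\|\mu\|_*$ be its norm as a functional on $R(K)$. We claim that
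\begin{equation}\label{dual}
\Big|\int h\,d\mu\Big|\le\|\mu\|_*\sup_V|h|\qquad(h\in H^\infty(V)).
\end{equation}
Given the claim, the Hahn--Banach theorem lets us approximate $h$ on any finite subset of $V$ by functions in $R(K)$ of norm at most $\sup|h|$. Montel's theorem then gives bounded density.

To prove \eqref{dual}, choose a measure $\sigma$ on $E$ with $\sigma-\mu\perp R(K)$ and $\|\sigma\|=\|\mu\|_*$. Let $q$ be a polynomial whose zero set is the support of $\mu$. Then $\nu=q\sigma\in\M$, and $\hat\nu=q(\hat\sigma-\hat\mu)$ in $V$.

Let $X=\beta V\setminus V$ be the Stone--\v Cech remainder, and let $\pi:X\to E$ be the extension of the coordinate function. Bounded holomorphic functions defined off compact subsets of $V$ extend continuously to $X$. By the Hahn--Banach theorem, the functional $\langle\hat\nu,\cdot\rangle$ on them is represented by a measure $\Lambda$ on $X$ with $\|\Lambda\|\le\|\hat\nu\|_V=\|\nu\|$. The measures $\pi_*\Lambda$ and $\nu$ have the same transform off $E$, so they are equal. Comparing norms gives $\pi_*|\Lambda|=|\nu|$. Consequently,
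$$\Big|\int h\,d\mu\Big|=|\langle\hat\nu,h/q\rangle|\le\sup_V|h|\int\frac{d|\nu|}{|q|}=\|\sigma\|\sup_V|h|.$$

\smallskip
\emph{Part} (3). Sufficiency follows from part (2). Conversely, let $K$ be a Riesz compact. Then (G) holds by part (1). Let $\omega_j$ be based at $a_j\in\Omega_j$. The measure $(z-a_j)\omega_j$ is equivalent to $\omega_j$, and its transform vanishes off $\overline\Omega_j$. By part (2), it has the form $\nu^{\kappa_j}$. So every measure $\nu^{\kappa_i}$ with $i\ne j$ is singular to $\omega_j$. Since $\nu^{\kappa_i}\ll\omega$, we get $\nu^{\kappa_i}\ll\omega_i$. \qed

\begin{proof}[Proof of Corollary \ref{count}]
Necessity follows from Theorem \ref{general} and Lemma \ref{key}. For sufficiency, let $\|\kappa\|_{\Omega_i}<\infty$. The measure $\nu^\kappa$ has no atoms, by (F1). An isolated non-degenerate component $X$ of $\partial\Omega_i$ bounds, together with an analytic curve in $\Omega_i$, a doubly connected domain $U\subset\Omega_i$. Clearly $\|\kappa\|_U<\infty$. The measures defined by $\kappa$ on $\partial U$ and on $\partial\Omega_i$ agree on $X$, as we see by testing on functions that vanish near the rest of the boundary. By Lemma \ref{finite} and the monotonicity of harmonic measure, $\nu^\kappa|_X\ll\omega_i$. There are only countably many such $X$, so $\Omega_i$ is a Riesz domain.
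\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Finite connectivity enters through Lemma \ref{finite} and the following claim.

\smallskip
\noindent\textbf{Claim.} \emph{For every $x\in E$ there are arbitrarily small $r$ such that $\overline{B(x,r)}\setminus V$ contains a continuum of diameter at least $r$.}

\smallskip
This is clear if the component of $x$ in $\C\setminus V$ is not a point. Otherwise $x$ is surrounded by arbitrarily small Jordan curves in $V$. Such a curve lies in some $\Omega_i$, and it encloses the component $X$ of $\C\setminus\Omega_i$ that contains $x$. By our assumption on $\Omega_i$, $X$ is not a point. So $\partial X\subset E$ is the required continuum, with $r=\operatorname{diam}X$. This proves the Claim.

Trivially (e)$\Rightarrow$(a)$\Rightarrow$(b) and (c)$\Rightarrow$(d), while (g)$\Rightarrow$(a) is \cite[Theorem 1]{L1}.

Assume (f). Then $\|\hat\nu\|_V<\infty$ for all $\nu\in\M$, and a measure $\nu\in\M$ with $\hat\nu=0$ on $V$ is zero. Hence $\nu=\sum\nu^{\kappa_i}$ with $\kappa_i=\hat\nu|_{\Omega_i}$, and Lemma \ref{finite} gives (a).

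Assume (b) or (d). The set $E\cap\Int K$ lies in $Q\cap\Theta$. It is therefore countable (Lemma \ref{key}) or of zero capacity. By the Claim and (F3), it is empty. So $V=\Int K$, and (G) holds by Theorem \ref{general}(1).

It remains to deduce (c), (e), (f) and (g) from $V=\Int K$ and (G). Statement (c) follows from the Claim, (F3) and (G). Statement (e) follows from Theorem \ref{general}(2) and Lemma \ref{finite}.

For (f), put
$$L_n=\bigcup_{i\le n}\psi_i(\{w\in\Delta_i:\operatorname{dist}(w,\partial\Delta_i)\ge\epsilon_n\}).$$
If $\epsilon_n\to0$ fast enough, the measures in (f) have norms at most $\|\nu\|+1$, by (e). Any weak$^*$ limit point is carried by $E$ and has the same transform as $\nu$ off $E$. It equals $\nu$, because $R(E)=C(E)$.

Finally we prove (g). Since $\Int\overline V=V$, condition (II) holds. The compact $\overline V$ inherits (G) from $K$, so $R(\overline V)=A(\overline V)$ by Theorem \ref{gg}. This gives (III). The $\omega_i$ are mutually singular, as in the proof of Theorem \ref{general}(3).

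To see that $\psi_i$ is one-to-one almost everywhere, let $\eta=\tilde\kappa\,dw|_{\partial\Delta_i}$ with $\tilde\kappa\in H^1(\Delta_i)$, $\tilde\kappa\not\equiv0$. By Theorem \ref{general}(2) and Lemma \ref{finite}, $\|(\psi_i)_*\eta\|=\|\eta\|$. So the argument of $\eta$ is, off a set of zero length, a Borel function of $\psi_i(w)$. Taking $\tilde\kappa=1$ and $\tilde\kappa=w-a$, we find that the same is true of $(w-a)/|w-a|$. These directions, for three non-collinear points $a$, determine $w$. Thus (I) holds. \qed

\end{document}
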